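\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\begin{center}
{\Large How Many Quarkonium Levels Can Non Perturbative\\[4pt]
One Gluon Exchange Bind?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
The Dyson-Schwinger equations of QCD give a One Gluon Exchange (OGE)
interaction of finite strength $D=\alpha(0)\Delta(0)$ at zero momentum. We
prove that a nondecreasing static potential of strength $D$ binds $n\geq3$
$s$ wave levels only if $Z+\ln Z>\pi(n-1)$, where
$Z^{3}=8Dm_{Q}^{3/2}(E_{n}-E_{1})^{1/2}$, and that this count is optimal to
within two levels for every $n$. The six level OGE description of charmonium
then requires $D>136$ GeV$^{-2}$, eight times the value obtained from the QCD
gauge sector, however the gluon mass and the coupling run.
\end{quotation}

\section{Introduction}

Lattice simulations and Dyson-Schwinger Equations (DSE) agree that the gluon
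propagator $\Delta(q^{2})$ is finite in the infrared. In the picture based on
a dynamical gluon mass the effective charge $\alpha(q^{2})$ is finite there as
well \cite{Cornwall,Binosi}. Their renormalization group invariant product has
been determined at the physical pion mass \cite{Cui}, with the result
\begin{equation}
D\equiv\alpha(0)\Delta(0)=16.6\pm0.4\ \mathrm{GeV}^{-2}.\label{Dqcd}
\end{equation}
It is natural to ask how much of the heavy meson spectrum an interaction of
this strength can account for.

Gonz\'{a}lez, Mathieu and Vento \cite{GMV,GVM} computed the OGE potential
numerically for a logarithmically running gluon mass. They found that it
flattens instead of following the Cornell form. They also found that one
parameter set matches the vector charmonia one to one, with six $s$ levels,
and tentatively took this as support for OGE dominance. Vento \cite{Vento}
argued that an indefinite linear rise needs a singular coupling, and a
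coupling of that kind was fitted to quarkonia in \cite{AGV}. Other studies add
a linear term to the exchange of a lattice or massive gluon \cite{CMS,CF}.
Each of these spectra refers to a particular parametrization. They leave open
what an infrared finite interaction can or cannot bind.

Here we answer this question without a parametrization. The only assumption on
the shape of the potential is that it does not decrease with distance, which
is an exact property of the Wilson loop potential \cite{Bachas}. The classical
limits on the number of bound states \cite{Bargmann,CC,Martin,BC} do not serve
this purpose, because they involve integrals of the potential that $D$ does
not control. The closest one, Martin's
$n\leq m_{Q}^{1/2}(\int r^{2}|V|\,dr\int|V|\,dr)^{1/4}$ \cite{Martin}, is
infinite for a Coulombic core. The limit derived below contains only $D$, the
quark mass and one measured mass difference.

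\section{Infrared Strength of the One Gluon Exchange Potential}

The static OGE potential is
\begin{equation}
V(r)=-4\pi C_{F}\int\frac{d^{3}q}{(2\pi)^{3}}\,d(q^{2})\,
e^{i\mathbf{q\cdot r}},\qquad d(q^{2})=\alpha(q^{2})\Delta(q^{2}),\label{pot}
\end{equation}
with $C_{F}=4/3$. We take $d$ bounded and continuous, with $d(0)=D$. Its origin
plays no role below, so it may also contain vertex corrections or multigluon
terms. Subtracting a constant from $V$ does not affect level differences, and
we keep $V(\infty)=0$.

Reflection positivity implies that the static potential of a gauge theory is
nondecreasing and concave \cite{Bachas}. We need only the first property. We
call $V$ \emph{admissible} if it is nondecreasing and
$\int_{0}^{1}r|V|\,dr<\infty$. The latter condition allows a Coulomb
singularity. An admissible potential is nowhere positive. Integrating
Eq.~(\ref{pot}) against $e^{-\epsilon r^{2}}$ and letting
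$\epsilon\rightarrow0$, monotone convergence gives
\begin{equation}
C_{F}D=\int_{0}^{\infty}r^{2}|V(r)|\,dr,\qquad\mbox{and hence}\qquad
d(q^{2})\leq D.\label{sum}
\end{equation}
Two consequences are immediate.

i) Suppose that $V$ equals the Cornell potential $-a/r+br$, up to a constant,
for $r\leq r_{c}$. Inserting $|V(r)|\geq V(r_{c})-V(r)$ in Eq.~(\ref{sum}) we
get
\begin{equation}
br_{c}^{4}+2ar_{c}^{2}\leq16D,\label{range}
\end{equation}
with equality when $V$ is constant beyond $r_{c}$. For $a=0.52$ and
$\sqrt{b}=427$ MeV \cite{GVM}, the central value in Eq.~(\ref{Dqcd}) gives a
largest range $r_{c}\simeq1.17$ fm. This is close to the lattice string
breaking distance of about $1.2$ fm \cite{Bulava}.

ii) The parametrization of \cite{GMV,GVM} is
\begin{align}
d(q^{2}) & =\frac{4\pi/\beta_{0}}{[q^{2}+m^{2}(q^{2})]\,
\ln[(q^{2}+\rho m^{2}(q^{2}))/\Lambda^{2}]},\nonumber\\
m^{2}(q^{2}) & =m_{0}^{2}\left[\frac{1}{L_{0}}
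\ln\frac{q^{2}+\rho m_{0}^{2}}{\Lambda^{2}}\right]^{-1-\delta},\label{family}
\end{align}
with $L_{0}=\ln(\rho m_{0}^{2}/\Lambda^{2})>0$ and $\beta_{0}=25/3$. Since
$dm^{2}/dq^{2}=-(1+\delta)/(\rho L_{0})$ at the origin, the condition
$d^{\prime}(0)\leq0$ implied by Eq.~(\ref{sum}) reads
\begin{equation}
\rho L_{0}^{2}\geq1+\delta+\delta L_{0}.\label{slope}
\end{equation}
For $\rho\leq4$ and $\delta\geq0$ this forces $L_{0}\geq1/2$. Every admissible
member of the family in this range therefore has
\begin{equation}
D=\frac{4\pi}{\beta_{0}m_{0}^{2}L_{0}}
=\frac{4\pi\rho\,e^{-L_{0}}}{\beta_{0}\Lambda^{2}L_{0}}
<\frac{7.32}{\Lambda^{2}}.\label{Dfam}
\end{equation}

\section{Number of Levels from the Infrared Strength}

Let $E_{1}<\dots<E_{n}<0$ be the lowest $n$ $s$ wave levels of
$H=\mathbf{p}^{2}/m_{Q}+V$, and define the dimensionless number
\begin{equation}
Z=\left[6C_{F}\,D\,m_{Q}^{3/2}\,(E_{n}-E_{1})^{1/2}\right]^{1/3}.\label{Z}
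\end{equation}
Our main result is the following.

\medskip
\noindent\emph{Let $n\geq3$. Every admissible potential with at least $n$
$s$ wave levels satisfies}
\begin{equation}
Z+\ln Z>\pi(n-1).\label{main}
\end{equation}
\emph{Conversely, for any values of $m_{Q}$ and $E_{n}-E_{1}$ there is an
admissible potential with at least $n$ such levels and}
\begin{equation}
Z+\ln Z<\pi(n+1).\label{converse}
\end{equation}

\medskip
Thus the least strength that binds $n$ levels within a given mass interval
grows as $n^{3}$. Neither the constant in Eq.~(\ref{Z}) nor the coefficient of
the logarithm can be improved. We prove Eq.~(\ref{main}) in steps i) to iv),
and Eq.~(\ref{converse}) in step v).

\medskip
\noindent i) \emph{Removal of the core.} A deep and narrow core can bind many
states while adding almost nothing to $D$. We first show that, at the price of
one level, the well can be cut off at the depth $E_{n}-E_{1}$. The tools are
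the Darboux transformation \cite{Crum} and a convexity property of the ground
state, as in the proofs of level ordering theorems \cite{GM}.

Measure lengths in units of $[m_{Q}(E_{n}-E_{1})]^{-1/2}$ and put
$F=(E_{n}-V)/(E_{n}-E_{1})$, a nonincreasing function. The reduced wave
functions $u$ of level $n$ and $v>0$ of level $1$ obey
\[
u^{\prime\prime}=-Fu,\qquad v^{\prime\prime}=(1-F)v.
\]
Both vanish linearly at the origin and exponentially at infinity. The function
$h=-v^{\prime}/v$ satisfies $h^{\prime}=h^{2}-1+F$. Consider
\[
P=v^{2}h^{\prime}=v^{\prime2}+(F-1)v^{2}.
\]
It tends to zero at infinity, and $dP=v^{2}dF\leq0$ in the sense of measures.
Hence $P\geq0$, that is, $h^{\prime}\geq0$.

Now let $z=u^{\prime}+hu$. Differentiating,
\begin{equation}
(vz)^{\prime}=-uv,\qquad z^{\prime}=hz-u,\qquad z^{\prime\prime}=-F_{1}z,
\label{darboux}
\end{equation}
where $F_{1}=1-h^{2}-h^{\prime}=F-2h^{\prime}$. Because $h^{\prime}\geq0$, the
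two forms of $F_{1}$ show that
\begin{equation}
F_{1}\leq k^{2},\qquad k\equiv\min\left(1,\sqrt{\max(F,0)}\right).
\end{equation}
The function $k$ is nonincreasing and vanishes at large $r$. We take it
continuous from the right. By Eqs.~(\ref{sum}) and (\ref{Z}),
\begin{equation}
\int_{0}^{\infty}r^{2}k^{2}dr\leq Z^{3}/6.\label{budget}
\end{equation}

At the $n-1$ nodes of $u$ the values $z=u^{\prime}$ alternate in sign. So $z$
has zeros $\zeta_{1}<\dots<\zeta_{n-2}$. From Eq.~(\ref{darboux}),
$z=O(r^{2})$ and $z^{\prime}=O(r)$ at $\zeta_{0}=0$, and $z\neq0$ between the
origin and the first node of $u$. At large $r$, where $v$ decreases,
$|z|\leq\int_{r}^{\infty}|u|\rightarrow0$.

Let $w$ solve
\[
w^{\prime\prime}=-k^{2}w,\qquad w(0)=0,\quad w^{\prime}(0)=1.
\]
We claim that $w$ vanishes in each of the $n-1$ intervals
$(\zeta_{0},\zeta_{1}],\dots,(\zeta_{n-2},\infty)$. Otherwise choose signs so
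that $w>0$ on one of them and $z>0$ just after its left end. The Wronskian
$z^{\prime}w-zw^{\prime}$ is nonnegative at that end. Its derivative is
$(k^{2}-F_{1})zw$, so it stays nonnegative as long as $z>0$. If $z$ vanishes
again in the interval, the Wronskian is negative at the first such zero, a
contradiction. If it does not, we are in the unbounded interval. There $w$ is
positive and concave, so $w^{\prime}\geq0$, while $z\rightarrow0$ forces
$z^{\prime}<0$ somewhere. The Wronskian is again negative. Hence $w$ has at
least $n-1$ positive zeros.

\medskip
\noindent ii) \emph{Phase accumulated in the well.} Let $c$ be the $(n-2)$th
positive zero of $w$. Since $k\leq1$, Sturm comparison gives $c\geq(n-2)\pi$.
Since $w$ has a further zero, $k(c)>0$. Introduce the phase $\theta$ by
$\tan\theta=kw/w^{\prime}$ and $\theta(0)=0$. It obeys
\begin{equation}
d\theta=k\,dr+\tfrac{1}{2}\sin2\theta\;d\ln k.\label{phase}
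\end{equation}
At a jump of $k$ the phase stays in its quadrant and $\tan\theta$ is multiplied
by the ratio of the two values of $k$. This is the same as integrating the last
term of Eq.~(\ref{phase}) through the jump. As $k$ is nonincreasing and at most
$1$,
\begin{equation}
(n-2)\pi\leq\int_{0}^{c}k\,dr-\tfrac{1}{2}\ln k(c).\label{wkb}
\end{equation}
Estimates of this type underlie the limits of Brau and Calogero \cite{BC}.

Put $R=Z/2$. If $R>c$, then $Z>2\pi(n-2)\geq\pi(n-1)$ and Eq.~(\ref{main})
holds. We may therefore assume $R\leq c$. For $0\leq k\leq1$,
\[
k-\frac{r^{2}k^{2}}{2R^{2}}\leq
\begin{cases}
1-r^{2}/(2R^{2}), & r\leq R,\\
R^{2}/(2r^{2}), & r\geq R.
\end{cases}
\]
With $x=R^{2}/c$, the integral of the right hand side over $(0,c)$ is
$4R/3-x/2$. Using Eq.~(\ref{budget}), in which $Z^{3}/6=4R^{3}/3$, we obtain
\begin{equation}
\int_{0}^{c}k\,dr\leq2R-\frac{x}{2}
-\frac{1}{2R^{2}}\int_{c}^{\infty}r^{2}k^{2}dr.\label{inner}
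\end{equation}

\medskip
\noindent iii) \emph{The last zero.} Following Banks' treatment of strings
with monotone density \cite{Banks}, we write $k^{2}$ for $r>c$ as a
superposition of square wells,
\[
k^{2}(r)=\int_{L>r-c}d\mu(L),\qquad\mu\geq0,\qquad\int d\mu=k^{2}(c).
\]
Let $\tilde{w}$ equal $w$ between $c$ and the next zero, and vanish beyond it.
Then $\int_{c}^{\infty}\tilde{w}^{\prime2}=\int_{c}^{\infty}k^{2}\tilde{w}^{2}$.
Since $\tilde{w}(c)=0$, Wirtinger's inequality gives
$\int_{c}^{c+L}\tilde{w}^{2}\leq(2L/\pi)^{2}\int_{c}^{\infty}\tilde{w}^{\prime2}$.
Therefore
\[
N\equiv\int(2L/\pi)^{2}d\mu(L)\geq1.
\]
Denote by $\langle\cdot\rangle$ the average with the probability measure
$N^{-1}(2L/\pi)^{2}d\mu$, and put $y=\pi c/(2L)$. Then
\begin{equation}
\int_{c}^{\infty}r^{2}k^{2}dr
=\int\left(c^{2}L+cL^{2}+\frac{L^{3}}{3}\right)d\mu
\geq c\left\langle\frac{\pi y}{2}+\frac{\pi^{2}}{4}+\frac{\pi^{3}}{24y}
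\right\rangle.\label{outer}
\end{equation}
Also $c^{2}k^{2}(c)=N\langle y^{2}\rangle\geq\langle y^{2}\rangle$. Jensen's
inequality and $c=R^{2}/x$ give
\begin{equation}
-\tfrac{1}{2}\ln k(c)\leq\ln R-\tfrac{1}{2}\langle\ln(xy)\rangle.
\label{jensen}
\end{equation}

\medskip
\noindent iv) \emph{Conclusion.} Combining Eqs.~(\ref{wkb}) to (\ref{jensen}),
\begin{equation}
(n-2)\pi\leq2R+\ln R-\tfrac{1}{2}\langle G\rangle,\qquad
G=x+\frac{\pi y}{2x}+\frac{\pi^{2}}{4x}+\frac{\pi^{3}}{24xy}+\ln(xy).
\label{G}
\end{equation}
For positive $T$ and $p$ one has $T\geq p+p\ln(T/p)$. Apply this to the first
four terms of $G$ with $p=2,\ 3/8,\ 5/4,\ 11/8$ respectively. All terms in
$\ln x$ and $\ln y$ cancel, leaving
\[
G\geq5-2\ln2+\frac{3}{8}\ln\frac{4\pi}{3}+\frac{5}{4}\ln\frac{\pi^{2}}{5}
+\frac{11}{8}\ln\frac{\pi^{3}}{33}=4.915\ldots
\]
This exceeds $2\pi-2\ln2=4.896\ldots$, and since $R=Z/2$, Eq.~(\ref{G}) yields
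Eq.~(\ref{main}).

\medskip
\noindent v) \emph{Optimality.} The estimates above are nearly saturated if
$k$ follows $\min(1,R^{2}/r^{2})$ and drops only where $\sin2\theta\simeq-1$.
This suggests a staircase. Put
\[
\lambda=n/2,\qquad I=\lfloor n/2\rfloor,\qquad\epsilon_{0}=\pi/4,\qquad
\epsilon_{i}=\arctan\frac{1}{2i}\quad(i\geq1).
\]
Define wave numbers $k_{i}$ and radii $s_{I}<\dots<s_{0}$ by
\[
k_{i}=\frac{(i+\frac{1}{2})^{2}}{\lambda^{2}},\qquad
s_{I}=\left(n-I-\tfrac{1}{4}\right)\pi,\qquad
s_{i}=s_{i+1}+\frac{\pi-\epsilon_{i}-\epsilon_{i+1}}{k_{i}}
\]
for $0\leq i<I$. Take $m_{Q}V=-k^{2}$, with $k=1$ for $r<s_{I}$, $k=k_{i}$ on
$(s_{i+1},s_{i})$, and $k=0$ for $r>s_{0}$. This potential is admissible.

To count its levels we follow the phase of the zero energy solution. Note that
$\tan(3\pi/4\pm\epsilon_{i})=-[(2i-1)/(2i+1)]^{\pm1}$ for $i\geq1$. The phase
reaches $s_{I}$ with the value $(n-I-1)\pi+3\pi/4$. Since
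$k_{I-1}\leq(2I-1)^{2}/(4I^{2})<(2I-1)/(2I+1)$, it gains more than
$\epsilon_{I}$ at that step.

Suppose it gained exactly $\epsilon_{I}$. At each $s_{i}$ with $1\leq i<I$ it
would then arrive at $3\pi/4-\epsilon_{i}$ modulo $\pi$. It would leave at
$3\pi/4+\epsilon_{i}$, because $k_{i-1}/k_{i}=[(2i-1)/(2i+1)]^{2}$. It would
finally reach $s_{0}$ with the value $(n-\frac{1}{2})\pi$. The evolution
preserves the order of phases, so the true final value is larger. The solution,
which is linear beyond $s_{0}$, has therefore at least $n$ positive zeros, and
there are at least $n$ levels. They lie above the bottom of the well, so
$m_{Q}(E_{n}-E_{1})<1$ and
\begin{equation}
Z^{3}<6\int_{0}^{\infty}r^{2}k^{2}dr=2\sum_{i=0}^{I}j_{i}s_{i}^{3},
\label{Zsum}
\end{equation}
where $j_{i}$ is the drop of $k^{2}$ at $s_{i}$.

Next we show that
\begin{equation}
s_{i}\leq\lambda^{2}A(i),\qquad A(i)=\frac{\pi}{i}-\frac{1}{2i^{2}},\qquad
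1\leq i\leq I.\label{radii}
\end{equation}
Take first $i=I$. For even $n$ the inequality reads
$\pi I-\pi/4\leq\pi I-1/2$. For odd $n\geq5$ it follows from
$\lambda^{2}A(I)\geq(I+1)(\pi-\frac{1}{2I})\geq(I+1)\pi-\frac{3}{4}$. For
$n=3$ it reads $7\pi/4\leq\frac{9}{4}(\pi-\frac{1}{2})$. For $1\leq i<I$ put
$\sigma=i+\frac{1}{2}$. Then
\[
\tan(\epsilon_{i}+\epsilon_{i+1})=\frac{1/\sigma}{1-1/(2\sigma^{2})}
\geq\tan\frac{1}{\sigma},
\]
so $s_{i}-s_{i+1}\leq\lambda^{2}(\pi/\sigma^{2}-1/\sigma^{3})$. The function
in brackets is convex for $\sigma\geq1$. Its midpoint value is thus at most
its integral over $(i,i+1)$, which is $A(i)-A(i+1)$. This proves
Eq.~(\ref{radii}).

Write $j_{i}s_{i}^{3}=4\pi^{3}\lambda^{2}B_{i}$. There are three kinds of
terms.

For $i=0$ we have $j_{0}=1/(16\lambda^{4})$ and
$s_{0}\leq\lambda^{2}[A(1)+3\pi-4\epsilon_{1}]<10.22\lambda^{2}$. Hence
$B_{0}<0.54$.

For $1\leq i<I$ we have $j_{i}=(4i^{3}+i)/\lambda^{4}$, and so
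\[
B_{i}\leq\left(1+\frac{1}{4i^{2}}\right)\left(1-\frac{1}{2\pi i}\right)^{3}
\leq1-\frac{3}{2\pi(i+1)}.
\]
The last inequality is checked directly for $i=1,2$. For $i\geq3$ it follows
because the middle expression is at most $1-3/(2\pi i)+0.33/i^{2}$.

For $i=I$ we have $B_{I}\leq\lambda-I+\frac{1}{2}$. Indeed, if $n$ is even,
$s_{I}<\pi\lambda$ and $j_{I}\leq2/\lambda$. If $n$ is odd and $t=1/\lambda$,
then $s_{I}=\pi\lambda(1+t/4)$ and $j_{I}=1-(1-t)^{4}\leq4t(1-3t/4)$, while
$(1+t/4)^{3}(1-3t/4)\leq1$.

Adding the terms,
\[
S\equiv\sum_{i=0}^{I}B_{i}<\lambda+0.04-\frac{3}{2\pi}\ln\frac{I+1}{2}.
\]
By Eq.~(\ref{Zsum}) and the arithmetic-geometric mean inequality,
\[
Z<2\pi(\lambda^{2}S)^{1/3}\leq\frac{2\pi}{3}(2\lambda+S)
<\pi n+0.09-\ln\frac{I+1}{2}.
\]
In particular $Z<2\pi(I+1)$, and so $Z+\ln Z<\pi n+0.09+\ln(4\pi)<\pi(n+1)$.
The rescaling $V(r)\rightarrow\xi^{2}V(\xi r)$ leaves $Z$ unchanged and gives
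$E_{n}-E_{1}$ any desired value. This proves Eq.~(\ref{converse}).

\medskip
The staircase is not concave, and optimality refers to the admissible class.
Requiring in addition that $V$ be concave and $d(q^{2})$ positive can raise the
least $D$ by no more than a factor $3/2$ at large $n$. To see this take
$V=-V_{0}e^{-Mr}$, for which $d\propto(q^{2}+M^{2})^{-2}$. It has one $s$
level for each zero of the Bessel function $J_{0}$ below
$2\sqrt{m_{Q}V_{0}}/M$. Setting this quantity equal to $n\pi$ gives $n$
levels, with $E_{n}-E_{1}<V_{0}$ and $Z^{3}<\frac{3}{2}(\pi n)^{3}$.

\section{Quarkonia description}

We work in the framework of \cite{GMV,GVM}, where the spin triplet charmonia
are bound states of a single channel Schr\"{o}dinger equation. Let $Z_{n}$
solve $Z_{n}+\ln Z_{n}=\pi(n-1)$. In terms of meson masses, Eq.~(\ref{main})
becomes
\begin{equation}
D>D_{min}=\frac{Z_{n}^{3}}{8\,m_{Q}^{3/2}\,(M_{ns}-M_{1s})^{1/2}}.
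\label{Dmin}
\end{equation}
Table 1 evaluates this for the assignment and quark mass of \cite{GVM}. The
result depends weakly on the data. Moving each mass by up to 60 MeV lowers the
last entry by less than 4\%.

\begin{table}[tbh]
\begin{center}
\begin{tabular}{|cccc|}\hline
$n_{r}L$ & Assigned mass & $Z_{n}$ & $D_{min}$\\\hline
& MeV & & GeV$^{-2}$\\\hline
$1s$ & 3097 & & \\
$2s$ & 3686 & & \\
$3s$ & 4039 & 4.73 & 8.2\\
$4s$ & 4263 & 7.42 & 28\\
$5s$ & 4421 & 10.24 & 70\\
$6s$ & 4664 & 13.13 & 136\\\hline
\end{tabular}
\end{center}
\caption{Strength, rounded down, that any admissible potential must exceed to
bind the charmonium $s$ levels up to the one indicated, for $m_{c}=1400$ MeV.
The gauge sector value is $D=16.6\pm0.4$ GeV$^{-2}$.}
\end{table}

The six level assignment needs more than eight times the strength of
Eq.~(\ref{Dqcd}). With $\Delta(0)=1/m_{0}^{2}$ and $m_{0}=0.43$ GeV it needs
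$\alpha(0)>25$, to be compared with $\alpha(0)=0.97(4)\pi$ \cite{Cui}. An
infrared enhancement of the vertex was proposed in \cite{GVM,Vento} to recover
the lattice potentials. We see that, within OGE dominance, the assigned
spectrum alone makes such an enhancement necessary, and Table 1 bounds its size
from below.

A conclusion can also be drawn without assigning the excited states. For
$D\leq17$ GeV$^{-2}$, $m_{c}\leq1.75$ GeV and $M_{4s}\leq4.7$ GeV,
Eq.~(\ref{Z}) gives $Z^{3}<400$, whereas $Z_{4}^{3}>408$. An admissible
potential with the strength of Eq.~(\ref{Dqcd}) and the $J/\psi$ as ground
state therefore binds at most three $s$ levels below $4.7$ GeV.

It remains to understand the fit of \cite{GMV,GVM}. Its parameters,
$m_{0}=345.7$ MeV, $\rho=1$ and $\Lambda=300$ MeV, give $L_{0}=0.284$ and
$D=44.5$ GeV$^{-2}$, a third of what six levels require. There is no
contradiction, because $\rho L_{0}^{2}=0.08$ violates Eq.~(\ref{slope}). That
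potential rises above its asymptotic value and has a region of repulsive
force, which a Wilson loop potential cannot have. Refitting does not remove
the problem. By Eq.~(\ref{Dfam}), every admissible potential of the form
(\ref{family}) with $\rho\leq4$, $\delta\geq0$ and $\Lambda\geq250$ MeV has
$D<118$ GeV$^{-2}$, whatever the value of $m_{0}$.

These statements concern nonrelativistic bound states. They do not restrict
descriptions of the higher charmonia as coupled channel resonances.

\section{Summary}

We have determined, to within two levels, how many $s$ states an infrared
finite interaction with a nondecreasing potential can bind in a given mass
interval. The answer depends on the propagator and the coupling only through
their product at zero momentum. The same number fixes the largest distance up
to which the potential can follow the Cornell form.

For the strength obtained from the QCD gauge sector this distance is about
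$1.2$ fm, and at most three charmonium $s$ levels can be bound below $4.7$
GeV. The one to one OGE description of the vector charmonia requires either a
potential that violates reflection positivity or an interaction more than
eight times stronger at zero momentum.

\end{document}
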